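\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{asp}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{Z}_+}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\1}{\boldsymbol{1}}

\begin{document}

\title{Feller Property of Switching Diffusion Systems:\\
A Short Proof for Past-Dependent Switching\\ with Countably Many Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Switching diffusions with memory describe systems whose changes of regime are triggered by the recent history of a continuous state. Nguyen and Yin proved that, with countably many regimes and merely continuous switching rates, the associated function-valued process is Feller. This note gives a short proof of their theorem. Almost surely, no point of the driving Poisson measure falls on an endpoint of the intervals that encode the switches. Hence a small enough perturbation of a trajectory alters none of its switching decisions on a finite time interval. This fact and one use of Gronwall's inequality show that the whole solution is continuous in probability in its initial data. The argument needs only locally Lipschitz coefficients, continuous rates, and the existence of solutions.

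\bigskip
\noindent{\bf Keywords.} Switching diffusion, past-dependent switching, Poisson random measure, continuous dependence on initial data, Feller property.

\bigskip
\noindent{\bf Mathematics Subject Classification.} 60J60, 60H10, 60G55, 93E03.

\bigskip
\noindent{\bf Running Title.} A Short Proof of the Feller Property
\end{abstract}

\section{Introduction}\label{sec:int}

Many models in control, ecology, and finance couple a diffusion $X(t)$ with a discrete regime $\alpha(t)$ that selects its coefficients. The monograph of Mao and Yuan \cite{MY} treats regimes given by an independent Markov chain, and that of Yin and Zhu \cite{YZ} lets the switching rates depend on $X(t)$. Nguyen and Yin \cite{NY} introduced a model with countably many regimes in which the rates depend on a segment $X_t$ of the past trajectory. Their main result \cite[Theorem 4.8]{NY} is the Feller property of $(X_t,\alpha(t))$, a usual first step toward invariant measures and ergodicity.

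The rates in that theorem are continuous functions on an infinite-dimensional space, and no uniformity of the continuity is assumed. The proof in \cite{NY} computes the law of the jump times and derives a change of measure to a diffusion with Markovian switching. It then confines the regime to a finite set, by means of H\"older estimates and a recursively built family of compact sets of paths, and ends with a truncation.

Other proofs use coupling. One runs two solutions until their regimes first differ, and bounds the probability of that event by applying a coupling generator to the indicator of disagreement. For rates without memory, see Nguyen, Yin, and Zhu \cite{NYZ} when the number of regimes is finite, and \cite{KZ,XYZ,XZ} when it is countable. The work closest to this note, and the simplest earlier proof with past dependence that we know, is that of Xi, Zhai, and Zhu \cite[Theorem 3.2]{XZZ}. They assume bounded rates, local Lipschitz constants independent of the regime, and a concave modulus of continuity $\gamma$ such that
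\begin{equation}\label{e:modulus}
\sum_{j\ne i}|q_{ij}(\phi)-q_{ij}(\psi)|\le\kappa_R\,\gamma(\|\phi-\psi\|)
\quad\text{for all } i \text{ and all } \|\phi\|,\|\psi\|\le R .
\end{equation}
Balls of the path space are not compact, so \eqref{e:modulus} is stronger than continuity even for two regimes. Their theorem therefore does not contain that of \cite{NY}.

Must the rates along two trajectories be compared quantitatively at all? We show that they need not. Each switch is decided by the interval in which a Poisson point falls. The endpoints of these intervals form a countable set, which the Poisson points miss. On a finite time interval only finitely many points matter, so every decision survives a sufficiently small perturbation of the trajectory. A second solution thus cannot switch differently until it has moved a certain distance away, and by Gronwall's inequality it is unlikely to move that far until it has switched differently.

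This gives the theorem of \cite{NY} under weaker hypotheses and with a stronger conclusion. None of the steps of the original proof listed above is needed. From the coupling proofs we keep only the Gronwall estimate. There is no coupling generator, no Dynkin formula, no modulus of continuity, and no exit-time bound uniform in the initial data.

Several ingredients are borrowed. The Poisson representation of the switching goes back to Skorokhod \cite{Sk}, and Poisson constructions also underlie the pathwise approximation results in \cite{AP,Pe}. The Gronwall estimate up to the first disagreement appears in \cite{NYZ,XZZ}. The principle that a small perturbation almost surely preserves a finite sequence of events is familiar from perturbation analysis of discrete-event systems \cite{Gl}. Our contribution is to use that principle, in the form of Lemma \ref{lm:margin}, in place of all estimates on the rates.

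Section \ref{sec:for} sets up the model. Section \ref{sec:exi} recalls when solutions exist, and notes that one of the two sets of hypotheses in \cite{NY} needs a growth bound for this purpose. Section \ref{sec:fel} contains the entire proof of the Feller property and can be read directly after Section \ref{sec:for}. Section \ref{sec:nop} specializes to rates without memory, Section \ref{sec:rem} adds some comments, and an appendix verifies an example.

\section{Formulation}\label{sec:for}

We follow the notation of \cite{NY}. Fix $r>0$, let $\C=\C([-r,0],\R^n)$ carry the supremum norm $\|\cdot\|$, and give $\N=\{1,2,\dots\}$ the discrete topology. Vectors and matrices carry the Euclidean norm $|\cdot|$. For a continuous path $y$ on $[-r,\infty)$, put $y_t=y(t+\cdot)\in\C$. The map $t\mapsto y_t$ is continuous.

The data are coefficients $b:\R^n\times\N\to\R^n$ and $\sigma:\R^n\times\N\to\R^{n\times d}$, and rates $q_{ij}:\C\to[0,\infty)$, $j\ne i$, with
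$$q_i(\phi):=\sum_{j\ne i}q_{ij}(\phi)<\infty,\qquad q_{ii}:=-q_i .$$
The following assumption is in force unless stated otherwise.

\begin{asp}\label{asp:main}
\leavevmode
\begin{itemize}
\item[(i)] For each $i\in\N$, the functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are locally Lipschitz.
\item[(ii)] For all $i,j\in\N$, including $j=i$, the function $q_{ij}$ is continuous on $\C$.
\end{itemize}
\end{asp}

Part (ii) is the continuity hypothesis of \cite[Theorem 4.8]{NY}; the continuity of $q_i$ is spelled out in \cite[Assumption 4.1(iii)]{NY}. It makes all the partial sums
$$a_{ij}(\phi)=\sum_{k\le j,\ k\ne i}q_{ik}(\phi),\qquad j=0,1,2,\dots,\infty,$$
continuous, where $a_{i0}=0$ and $a_{i\infty}=q_i$. The intervals $\Delta_{ij}(\phi)=[a_{i,j-1}(\phi),a_{ij}(\phi))$, $j\neq i$, partition $[0,q_i(\phi))$. Set
$$
h(\phi,i,z)=\begin{cases} j-i,& z\in\Delta_{ij}(\phi),\\ 0,& z\notin[0,q_i(\phi)).\end{cases}
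$$

Let $(\Omega,\F,\{\F_t\},\PP)$ satisfy the usual conditions. Let $W$ be a $d$-dimensional $\F_t$-Brownian motion, and let $\p$ be an independent $\F_t$-Poisson random measure on $(0,\infty)\times\R$ with intensity $dt\,dz$. The system under study is
\begin{equation}\label{e:sys}
\begin{cases}
dX(t)=b(X(t),\alpha(t))\,dt+\sigma(X(t),\alpha(t))\,dW(t),\\[2pt]
d\alpha(t)=\displaystyle\int_\R h(X_t,\alpha(t-),z)\,\p(dt,dz).
\end{cases}
\end{equation}
A \emph{solution} with initial data $(\phi,i)\in\C\times\N$ is an adapted pair $(X,\alpha)$ satisfying \eqref{e:sys} for all $t\ge0$, such that $X$ is continuous, $\alpha$ is c\`adl\`ag in $\N$, $X_0=\phi$, and $\alpha(0)=i$. In particular, $\alpha$ has finitely many jumps in each bounded interval.

We use two standard facts about $\p$; see \cite[Chapters I and II]{IW}. First, outside a null set which we discard, every bounded set contains finitely many atoms of $\p$, and no two atoms have the same time coordinate. The second equation of \eqref{e:sys} thus says that $\alpha$ jumps only at times of atoms, and that
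\begin{equation}\label{e:jump}
\alpha(t)-\alpha(t-)=h(X_t,\alpha(t-),z)\quad\text{for every atom }(t,z).
\end{equation}
Second, every nonnegative predictable integrand $G(t,z)$ satisfies the compensation formula
\begin{equation}\label{e:comp}
\E\int_0^\infty\!\!\int_\R G(t,z)\,\p(dt,dz)=\E\int_0^\infty\!\!\int_\R G(t,z)\,dz\,dt .
\end{equation}

Suppose that there is a unique solution $(X^{\phi,i},\alpha^{\phi,i})$ for each $(\phi,i)$. It has the \emph{Feller property} if
$$P_Tf(\phi,i):=\E f\big(X^{\phi,i}_T,\alpha^{\phi,i}(T)\big)$$
is continuous on $\C\times\N$ for every $T>0$ and every bounded continuous $f:\C\times\N\to\R$. The Markov property of $(X_t,\alpha(t))$ is a separate, standard statement \cite[Theorem 4.1]{NY} that we shall not use.

\begin{exm}
The diagonal cannot be left out of Assumption \ref{asp:main}(ii). Take $n=1$ and $b=\sigma=0$. With $x=\phi(0)$, let $q_{1j}(\phi)=x^2(1+x^2)^{1-j}$ for $j\ge2$, and allow no other transitions. The off-diagonal rates are continuous and $q_1(\phi)=\1_{\{x\ne0\}}$ is bounded. However, $\PP\{\alpha^{\phi,1}(T)=1\}=e^{-Tq_1(\phi)}$ is discontinuous in $\phi$.
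\end{exm}

\section{Existence of Solutions}\label{sec:exi}

The Feller theorem of \cite{NY} is stated under either of two sets of conditions, each of which implies Assumption \ref{asp:main}(i). In our approach their only other role is to provide solutions. For completeness we recall the usual interlacing construction, as in \cite{DA} and \cite[Section 3]{NY}.

\begin{asp}\label{asp:A}
For each $i$, the functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are globally Lipschitz, with a constant that may depend on $i$. In addition, $M:=\sup\{q_i(\phi):i\in\N,\ \phi\in\C\}<\infty$.
\end{asp}

\begin{asp}\label{asp:B}
The functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are globally Lipschitz, with a constant independent of $i$. In addition, $M_H:=\sup\{q_i(\phi):i\in\N,\ \|\phi\|\le H\}<\infty$ for each $H$.
\end{asp}

\begin{thm}\label{thm:exi}
Under Assumption {\rm\ref{asp:A}}, system \eqref{e:sys} has a solution for all initial data. The same holds under Assumption {\rm\ref{asp:B}} if
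\begin{equation}\label{e:growth}
\sup_{i\in\N}\big(|b(0,i)|+|\sigma(0,i)|\big)<\infty .
\end{equation}
\end{thm}

\begin{proof}
By It\^o's theorem, an equation with globally Lipschitz coefficients has a unique solution from any stopping time $\xi$ and any $\F_\xi$-measurable initial value. Put $\xi_0=0$, and suppose that $(X,\alpha)$ has been built up to a stopping time $\xi_k$. On the event $\{\xi_k<\infty,\ \alpha(\xi_k)=j\}$, extend the path of $X$ beyond $\xi_k$ by solving $dY=b(Y,j)\,dt+\sigma(Y,j)\,dW$, and call the extended path $Y$. Since $t\mapsto q_j(Y_t)$ is locally bounded, each bounded time interval carries finitely many atoms $(t,z)$ with $t>\xi_k$ and $0\le z<q_j(Y_t)$. Let $(\xi_{k+1},z)$ be the first of them. If there is none, $\xi_{k+1}$ and all later times are $\infty$. Set $X=Y$ up to $\xi_{k+1}$, set $\alpha=j$ on $[\xi_k,\xi_{k+1})$, and define $\alpha(\xi_{k+1})$ by \eqref{e:jump}.

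This solves \eqref{e:sys} before $\xi_\infty=\lim_k\xi_k$. Every step is forced, so a solution exists if and only if $\xi_\infty=\infty$ a.s.

Fix $T>0$. Under Assumption \ref{asp:A}, the event $\{\xi_\infty\le T\}$ would place infinitely many atoms in $(0,T]\times[0,M]$, which is impossible. Under Assumption \ref{asp:B} and \eqref{e:growth}, we have $|b(x,i)|^2+|\sigma(x,i)|^2\le C(1+|x|^2)$ with $C$ independent of $i$. The inequalities of Doob and Gronwall then give the usual bound
$$\E\sup_{0\le t\le T\wedge\xi_k}|X(t)|^2\le\big(1+3|\phi(0)|^2\big)e^{3C(T+4)T}\quad\text{for all }k .$$
By monotone convergence, $H:=\sup_{-r\le t<T\wedge\xi_\infty}|X(t)|$ is finite a.s. Now $\{\xi_\infty\le T\}$ would place infinitely many atoms in $(0,T]\times[0,M_H]$, which is again impossible.
\end{proof}

Condition \eqref{e:growth} is not listed in the existence result \cite[Theorem 3.3]{NY}, although the moment bound in its proof relies on linear growth uniform in $i$. Some condition of this kind is needed.

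\begin{exm}\label{exm:expl}
Take $n=2$, $\sigma=0$, and $b(x,i)=(i^4,0)^\top$. With $(x_1,x_2)=\phi(0)$, let
$$q_{i,i+1}(\phi)=|x_1|\,(1-i|x_2|)^+,$$
and allow no other transitions. Assumptions \ref{asp:main} and \ref{asp:B} hold. The appendix shows that there is no solution from $\phi=0$, $i=1$, and that the process killed at $\xi_\infty$ is not Feller either.
\end{exm}

Under Assumption \ref{asp:B}, the Feller theorem is therefore a statement about those systems that have solutions, as its wording in \cite{NY} presupposes. We prove it for all such systems, whether or not \eqref{e:growth} holds.

\section{Feller Property}\label{sec:fel}

Only Assumption \ref{asp:main} is used in this section. Fix $T>0$ and a solution $(X,\alpha)$ with initial data $(\phi,i)$. The first lemma says that all segments close to $X_t$ lead to the same switching decisions as $X_t$. The second says that a solution started nearby stays close for as long as it makes the same decisions.

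\begin{lm}\label{lm:margin}
For almost every $\omega$ there is $\delta=\delta(\omega)>0$ such that, for every atom $(t,z)$ of $\p$ with $t\le T$,
\begin{equation}\label{e:margin}
h(\psi,\alpha(t-),z)=h(X_t,\alpha(t-),z)\quad\text{whenever }\ \|\psi-X_t\|<\delta .
\end{equation}
\end{lm}

\begin{proof}
For each $j=0,1,\dots,\infty$, the process $a_{\alpha(t-),j}(X_t)$ is adapted and left continuous, hence predictable. A single point has Lebesgue measure zero, so \eqref{e:comp} gives
$$\E\int_0^\infty\!\!\int_\R\1_{\{z=a_{\alpha(t-),j}(X_t)\}}\,\p(dt,dz)=0 .$$
Thus, almost surely, every atom $(t,z)$ satisfies, with $k=\alpha(t-)$, one of the conditions
$$z<0,\qquad z>q_k(X_t),\qquad a_{k,j-1}(X_t)<z<a_{kj}(X_t)\ \text{ for some }j\in\N\setminus\{k\} .$$
Each condition determines the value of $h$. By continuity, it remains true when $X_t$ is replaced by a nearby $\psi$. So \eqref{e:margin} holds for each atom separately, with a radius depending on the atom.

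Fix such an $\omega$. It remains to see that only finitely many atoms matter. The path $\alpha$ takes finitely many values $k$ on $[0,T]$; let $\bar q$ be the maximum of the corresponding functions $q_k$. It is continuous and $\K=\{X_t:0\le t\le T\}$ is compact. Hence, for some $R$, the open set $\{\bar q<R\}$ contains $\K$, and so it contains the $\delta_0$-neighborhood of $\K$ for some $\delta_0>0$. If $z\notin[0,R]$ and $\|\psi-X_t\|<\delta_0$, both sides of \eqref{e:margin} vanish. Take $\delta$ to be the least of $\delta_0$ and the radii of the finitely many atoms in $(0,T]\times[0,R]$.
\end{proof}

Next, let $(X^m,\alpha^m)$ be solutions with initial data $(\phi_m,i)$, driven by the same $W$ and $\p$, where $\|\phi_m-\phi\|\to0$. Define
$$\tau_m=\inf\{t\ge0:\alpha^m(t)\ne\alpha(t)\},\qquad
D_m=\sup_{0\le t\le T\wedge\tau_m}\|X^m_t-X_t\| .$$

\begin{lm}\label{lm:gron}
$D_m\to0$ in probability.
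\end{lm}

\begin{proof}
Let $0<\eps\le1$ and $N\in\N$, and take $m$ so large that $\|\phi_m-\phi\|<\eps$. Put $U=X^m-X$ and
$$\eta_N=\inf\{t\ge0:|X(t)|+\alpha(t)>N\},\qquad
\theta=\tau_m\wedge\eta_N\wedge\inf\{t\ge0:|U(t)|\ge\eps\}.$$
Before $\theta$, the two solutions share a regime $k\le N$ and lie in the ball $\{|x|\le N\}$. On this ball the functions $b(\cdot,k)$ and $\sigma(\cdot,k)$, $k\le N$, have a common Lipschitz constant $L_N$. By the Cauchy--Schwarz inequality and the It\^o isometry, the bounded function $g(t)=\E|U(t\wedge\theta)|^2$ satisfies
$$g(t)\le3\|\phi_m-\phi\|^2+3(T+1)L_N^2\int_0^tg(s)\,ds,\qquad 0\le t\le T .$$
Gronwall's inequality gives $g(T)\le C_N\|\phi_m-\phi\|^2$, where $C_N=3e^{3T(T+1)L_N^2}$. If $D_m\ge\eps$ and $\eta_N>T$, then $|U(T\wedge\theta)|=\eps$. Consequently,
$$\PP\{D_m\ge\eps\}\le\PP\{\eta_N\le T\}+C_N\,\eps^{-2}\|\phi_m-\phi\|^2 .$$
Let $m\to\infty$ and then $N\to\infty$. The first term on the right tends to zero because the paths of $(X,\alpha)$ are bounded on bounded intervals.
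\end{proof}

The main theorem follows by putting the two lemmas together.

\begin{thm}\label{thm:main}
Let Assumption {\rm\ref{asp:main}} hold. If $(X,\alpha)$ and $(X^m,\alpha^m)$ solve \eqref{e:sys} with initial data $(\phi,i)$ and $(\phi_m,i)$, and $\phi_m\to\phi$, then for every $T>0$,
\begin{equation}\label{e:conv}
S_m:=\sup_{0\le t\le T}\big(\|X^m_t-X_t\|+|\alpha^m(t)-\alpha(t)|\big)\to0\quad\text{in probability.}
\end{equation}
In particular, if \eqref{e:sys} has a solution for all initial data, then the solution is unique and has the Feller property.
\end{thm}

\begin{proof}
Suppose that $\tau_m\le T$. The paths $\alpha^m$ and $\alpha$ are integer valued, right continuous, and equal at time $0$. Hence $\tau_m>0$, and at time $\tau_m$ they have equal left limits but different values. By \eqref{e:jump}, there is an atom $(\tau_m,z)$ with
$$h\big(X^m_{\tau_m},\alpha(\tau_m-),z\big)\ne h\big(X_{\tau_m},\alpha(\tau_m-),z\big),$$
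and Lemma \ref{lm:margin} forces $D_m\ge\delta$. Thus, almost surely,
$$D_m<\delta\quad\Longrightarrow\quad\tau_m>T\quad\Longrightarrow\quad S_m=D_m .$$
By Lemma \ref{lm:gron}, every subsequence has a further subsequence along which $D_m\to0$ a.s. Along it, $S_m\to0$ a.s. This proves \eqref{e:conv}.

Uniqueness follows by taking every $(X^m,\alpha^m)$ to be a given second solution from $(\phi,i)$. If $f$ is bounded and continuous, \eqref{e:conv} shows that $f(X^m_T,\alpha^m(T))\to f(X_T,\alpha(T))$ in probability. Bounded convergence gives $P_Tf(\phi_m,i)\to P_Tf(\phi,i)$. Since $\N$ is discrete, $P_Tf$ is continuous.
\end{proof}

\begin{rem}
Theorem 4.8 of \cite{NY} asserts that the solution to \eqref{e:sys} is Feller when the $q_{ij}$ are continuous and either Assumption \ref{asp:A} or Assumption \ref{asp:B} holds. Assumption \ref{asp:main} is satisfied in both cases, so that theorem is contained in Theorem \ref{thm:main}.
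\end{rem}

\section{Switching without Past Dependence}\label{sec:nop}

When the rates are functions of the current state $X(t)\in\R^n$ alone, the result takes the following form. It contains the Feller assertion of \cite[Theorem 5.1]{NY}.

\begin{cor}
Suppose that $b(\cdot,i)$ and $\sigma(\cdot,i)$ are locally Lipschitz for each $i$, that $q_{ij}:\R^n\to\R$ is continuous for all $i,j\in\N$, and that a solution $(X^{x,i},\alpha^{x,i})$ exists from every $(x,i)\in\R^n\times\N$. Then $(x,i)\mapsto\E u(X^{x,i}(T),\alpha^{x,i}(T))$ is continuous for every $T>0$ and every bounded continuous $u:\R^n\times\N\to\R$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with the rates $\phi\mapsto q_{ij}(\phi(0))$, the function $f(\phi,i)=u(\phi(0),i)$, and the constant initial segments $\phi\equiv x$.
\end{proof}

\section{Further Remarks}\label{sec:rem}

The proof gives no rate of convergence in \eqref{e:conv}. When the switching rates have a known modulus of continuity, the coupling estimates of \cite{NYZ,XZZ} provide quantitative information that our argument does not.

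On the other hand, Lemma \ref{lm:margin} uses nothing about $X$ except that it is adapted and continuous. For instance, Theorem \ref{thm:main} remains true for past-dependent coefficients $b(X_t,\alpha(t))$ and $\sigma(X_t,\alpha(t))$ that are Lipschitz on bounded subsets of $\C$ in each regime. Only the proof of Lemma \ref{lm:gron} changes. One uses $\|X_t\|$ in the definition of $\eta_N$ and takes $g(t)=\E\sup_{-r\le s\le t\wedge\theta}|U(s)|^2$. Doob's inequality then gives the same integral inequality with $T+4$ in place of $T+1$.

\appendix
\section{Appendix}

\begin{proof}[Verification of Example \ref{exm:expl}]
Run the construction in the proof of Theorem \ref{thm:exi} from the constant segment $(0,c)^\top$ and the regime $1$. The second coordinate of $X$ stays equal to $c$. On $[\xi_{k-1},\xi_k)$ the regime is $k$, and the first coordinate is at least $k^4(t-\xi_{k-1})$.

Let $c=0$, and suppose inductively that $\xi_{k-1}<\infty$ a.s. If $\xi_k-\xi_{k-1}>s$, then the triangle
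$$\{(\xi_{k-1}+v,z):0<v\le s,\ 0\le z<k^4v\}$$
contains no atom. By the strong Markov property of $\p$, this has probability $e^{-k^4s^2/2}$. Integrating over $s$ gives $\E(\xi_k-\xi_{k-1})\le\sqrt{\pi/2}\,k^{-2}$. Hence $\E\xi_\infty<\infty$, and there is no solution.

If $c\ne0$, no switch is possible out of a regime $k\ge1/|c|$, so $\xi_\infty=\infty$. For large $T$, the survival probability $\PP\{\xi_\infty>T\}$ is therefore discontinuous at $c=0$. This probability is the transition operator of the killed process applied to $f\equiv1$, so the killed process is not Feller.
\end{proof}

\end{document}
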